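\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\kk}{\Bbbk}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\TR}[1]{\mathrm{TR#1}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
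\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title[From Horseshoes to Octahedra]
{From Horseshoes to Octahedra: A Short Proof of the Exact Lifting Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of He and Le for the octahedral axiom,
in its local and its relative form. The axiom is equivalent to a horseshoe
lemma for distinguished triangles. The diagrams to which this lemma applies
depend only on the underlying additive category, so two pre-triangulations
can be tested on the same diagram. The relative criterion then takes one
pushout in one direction and one projective lifting in the other.

As applications, we shorten the proofs that the exotic category of
D\'iaz Cabrera--Muro is triangulated and that the octahedral axiom descends
along separable functors.
\end{abstract}

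\maketitle

\section{Introduction}

The octahedral axiom $\TR4$ is now known not to follow from
$\TR1$--$\TR3$ \cite{CIL}. One therefore needs a way to decide whether a
given pre-triangulation satisfies it. The main result of He and Le \cite{HL}
is such a criterion, in a local and a relative form. We prove both forms in
their original generality. In particular, idempotents need not split and the
two suspensions in the relative form may differ.

Let $\T$ be a pre-triangulated category and let $\E=\mathsf{mod}\,\T$ be its
Freyd category. An \emph{initial square} $q$ is a commutative square on the
first maps of two distinguished triangles. He and Le attach to it an
obstruction $o(q)$; see Definition~\ref{def:obstruction}. We work instead with
\emph{horseshoes}. These are the morphisms between split short exact
sequences of $\T$ whose cokernels form a short exact sequence in $\E$.
A horseshoe \emph{closes} if it extends to a short exact sequence of
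distinguished triangles; see Definition~\ref{def:horseshoe}. The following
is \cite[Theorem~A]{HL} with condition (iv) added.

\begin{thmA}[{\normalfont see Lemma~\ref{lem:local} and
Theorem~\ref{thm:absolute}}]
An initial square $q$ has a good completion exactly when $o(q)=0$.
For a pre-triangulation, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\TR4$ holds.
\item $o(q)=0$ for all initial squares $q$.
\item $o(q)=0$ for the composition square $q$ of each composable pair.
\item Every horseshoe closes.
\end{enumerate}
\end{thmA}

Now let $(\Sigma_0,\Delta_0)$ and $(\Sigma_1,\Delta_1)$ be two
pre-triangulated structures on one additive category. Write $F_i$ for the
extension of $\Sigma_i^{-1}$ to $\E$. Heller's construction gives an
isomorphism $\tau:F_0\to F_1$ of functors on the stable category of $\E$.
An \emph{exact lift} of $\tau$ along a short exact sequence $e$ is a morphism
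$F_0e\to F_1e$ of sequences that represents $\tau$ at all three terms.

\begin{thmB}[{\normalfont\cite[Theorem~B]{HL}; see Section~\ref{sec:relative}}]
Suppose that $\Delta_0$ is a triangulation. Then $\Delta_1$ is a
triangulation if and only if $\tau$ has an exact lift along each short exact
sequence of $\E$.
\end{thmB}

In \cite[Section~4]{HL}, Theorem~B is proved by realizing a short exact
sequence through a separate initial square for each structure, comparing two
resolutions of length three, correcting the resulting endomorphism, and
following that correction into the mapping cone of a composition square.
Condition (iv) makes this unnecessary, because a horseshoe refers neither to
a suspension nor to a class of triangles. Closing a horseshoe for $\Delta_i$
produces an extension of its kernel by $F_i$ of its cokernel. An exact lift
pushes the extension for $\Delta_0$ out to one for $\Delta_1$. Conversely, a
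map between the two extensions restricts to an exact lift.

We also reprove two consequences.

\begin{thmC}[{\normalfont\cite[Theorem~C]{HL}; see Section~\ref{sec:L2}}]
For any algebraically closed field, the exotic pre-triangulation on
$\operatorname{proj}P(\mathbb L_2)$ constructed in \cite{DMa} is a
triangulation.
\end{thmC}

\begin{thmD}[{\normalfont\cite[Theorem~E]{HL}; see Section~\ref{sec:descent}}]
A pre-triangulated category with an exact separable functor to a
triangulated category is triangulated.
\end{thmD}

We do not revisit the families of examples in \cite[Theorem~D]{HL}, which are
obtained by applying Theorem~B to particular modules.

Several ingredients are due to others. The equivalence of $\TR4$ with the
existence of good completions is Neeman's theorem
\cite[Theorem~1.8]{Nee91}, \cite[Section~1.4]{Nee01}; see also \cite{Hub}.
We do not assume it, but Steps~1 and~3 of the proof of
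Theorem~\ref{thm:absolute} are variants of those classical arguments.
Lemma~\ref{lem:local}, the change of splitting in Step~2, and the use of
projectivity of split sequences all have counterparts in \cite{HL}.
Resolving a short exact sequence in order to verify $\TR4$ goes back at least
to Amiot's sufficient condition \cite[Theorem~8.1]{Ami}.
Two other recent results are close to Theorem~B. For a fixed suspension,
\cite[Section~4]{CIL} gives a necessary condition in terms of lightning
flashes. For categories with split idempotents, D\'iaz Cabrera and Muro
\cite{DMb} characterize $\TR4$ by the vanishing of a secondary cohomology
operation, defined using the dg category of acyclic complexes. No result of
\cite{HL}, \cite{CIL} or \cite{DMb} is used below.

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:local} proves
Theorem~A, and Section~\ref{sec:relative} deduces Theorem~B from the
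equivalence of (i) and (iv). The last two sections contain the applications.

\section{Preliminaries}\label{sec:prelim}

Categories are additive and essentially small. We identify
$\Sigma\Sigma^{-1}$ and $\Sigma^{-1}\Sigma$ with the identity, and write $gf$
for $f$ followed by $g$.

\subsection{Triangles and the Freyd category}

We abbreviate a triangle $X\xto{u}Y\xto{v}Z\xto{w}\Sigma X$ to $(u,v,w)$.
A \emph{pre-triangulation} is a class of distinguished triangles satisfying
$\TR1$--$\TR3$ \cite[Definition~1.1.2]{Nee01}. Axiom $\TR4$ asks that, for
any distinguished triangles $(f,a,b)$, $(gf,c,d)$ and $(g,j,j')$, there be
maps $h,k$ such that
\begin{equation}\label{eq:TR4}
 ha=cg,\qquad dh=b,\qquad kc=j,\qquad j'k=\Sigma(f)d,
\end{equation}
and $(h,k,\Sigma(a)j')$ is distinguished.

Let $\T$ be pre-triangulated, and let $\E$ be the category of finitely
presented additive functors $\T^{\mathrm{op}}\to\mathsf{Ab}$. We regard $\T$
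as a full subcategory of $\E$ by the Yoneda embedding. The category $\E$ is
abelian and Frobenius, and objects of $\T$ are projective and injective in it
\cite[Proposition~2.5(b)]{GKO}. Every object of $\E$ is the cokernel of a map
in $\T$. The functor $\Sigma^{-1}$ extends to an exact autoequivalence
$F=(\Sigma^{-1})_*$ of $\E$.

Call a triangle \emph{exact} if
$\cdots\to\Sigma^{-1}Z\to X\to Y\to Z\to\Sigma X\to\cdots$ is exact in $\E$.
Distinguished triangles are exact \cite[Lemma~1.1.10]{Nee01}. We use three
more standard facts.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item By the five lemma, a morphism of exact triangles with two invertible
components is invertible. Hence, by $\TR3$, two distinguished triangles with
the same first map are isomorphic by a morphism of the form $(1,1,z)$.
\item Finite direct sums of distinguished triangles are distinguished
\cite[Proposition~1.2.1]{Nee01}. Changing the signs of two maps in a triangle
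gives an isomorphic triangle.
\item A retract $T$ of a distinguished triangle $D$ is distinguished.
Indeed, $T$ is exact. If $T_0$ is distinguished with the same first map as
$T$, then $\TR3$ extends the first two components of $T\to D$ to a morphism
$T_0\to D$, and $T_0\to D\to T$ is invertible by (P1).
\end{enumerate}

\subsection{The inverse Heller comparison}\label{sec:heller}

This construction comes from \cite[Section~16]{Hel}. Let $T=(u,v,w)$ be
distinguished, and put $K=\ker v$ and $M=\coker v$. By exactness, $u$ factors
as $X\twoheadrightarrow K\hookrightarrow Y$, and $\Sigma^{-1}w$ factors as
$FZ\twoheadrightarrow FM\hookrightarrow X$. This gives an extension
\[
 \eta(T):\qquad 0\to FM\to X\to K\to0.
\]
The two factorizations also show the following.
\begin{enumerate}[label=\textup{(P\arabic*)},start=4]
\item Let $T,T'$ be distinguished, and let $(y,z)$ be a commutative square
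on their second maps. Then $(x,y,z)$ is a morphism of triangles if and only
if $x$, together with the maps induced by $(y,z)$ on $FM$ and $K$, is a
morphism $\eta(T)\to\eta(T')$.
\end{enumerate}

Splicing $\eta(T)$ with $0\to K\to Y\to Z\to M\to0$ defines
\[
 \theta_M\in\Ext^3(M,FM)\cong\underline{\Hom}(\Omega^3M,FM).
\]
Here $\Omega$ is the syzygy functor, and an underline indicates the stable
category $\underline\E$. Since $X,Y,Z$ are projective, $\theta_M$ is a stable
isomorphism. A map $M\to M'$ lifts to any chosen presentations, and then to
a morphism of triangles by $\TR2$ and $\TR3$. By (P4), $\theta_M$ is
therefore independent of $T$ and natural in $M$. The isomorphism
$\theta:\Omega^3\to F$ is the \emph{inverse Heller comparison}.

\section{Horseshoes and local obstructions}\label{sec:local}

\subsection{Initial squares}

An \emph{initial square} $q$ consists of distinguished triangles
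\[
 X\xto{u}Y\xto{v}Z\xto{w}\Sigma X,\qquad
 X'\xto{u'}Y'\xto{v'}Z'\xto{w'}\Sigma X'
\]
and maps $f:X\to X'$, $g:Y\to Y'$ with $gu=u'f$. Put $A=Y\oplus X'$,
$B=Z\oplus Y'$ and $C=\Sigma X\oplus Z'$. For $h:Z\to Z'$, consider the
sequence $A\xto{\alpha}B\xto{\beta(h)}C\xto{\gamma}\Sigma A$ given by
\[
 \alpha=\begin{bmatrix}-v&0\\g&u'\end{bmatrix},\qquad
 \beta(h)=\begin{bmatrix}-w&0\\h&v'\end{bmatrix},\qquad
 \gamma=\begin{bmatrix}-\Sigma u&0\\\Sigma f&w'\end{bmatrix}.
\]
The equations $\beta(h)\alpha=0$ and $\gamma\beta(h)=0$ say precisely that
$(f,g,h)$ is a morphism of triangles. In that case $h$ is a \emph{completion}
of $q$, and $(\alpha,\beta(h),\gamma)$ is exact, being the mapping cone of a
map between exact complexes. A completion is \emph{good} if this cone is
distinguished. Thus any $h$ for which $(\alpha,\beta(h),\gamma)$ is
distinguished is a good completion.

The \emph{composition square} of $X\xto{f}Y\xto{g}Z$ is the square $(1_X,g)$
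from a distinguished triangle on $f$ to one on $gf$. By (P1), the existence
of a good completion does not depend on the choice of these triangles.

\begin{definition}[{\cite[Section~3]{HL}}]\label{def:obstruction}
Choose a distinguished triangle $A\xto{\alpha}B\xto{s}E\xto{t}\Sigma A$. Let
$J\subseteq\T(B,C)$ be the group of matrices $\sm{0&0\\h&0}$. The
\emph{obstruction} $o(q)$ is the class of $(\beta(0)+J,\,t)$ in the cokernel
of
\[
 \T(E,C)\longrightarrow\T(B,C)/J\oplus\T(E,\Sigma A),\qquad
 \phi\longmapsto(\phi s+J,\,\gamma\phi).
\]
\end{definition}

\begin{lemma}\label{lem:local}
For any choice of $(\alpha,s,t)$, the class $o(q)$ vanishes exactly when $q$
has a good completion.
\end{lemma}

\begin{proof}
By definition, $o(q)=0$ means that there are $\phi$ and $h$ with
\begin{equation}\label{eq:linear}
 \phi s=\beta(h),\qquad\gamma\phi=t.
\end{equation}
If $h$ is good, $\TR3$ provides $\phi$. Conversely, \eqref{eq:linear} gives
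$\beta(h)\alpha=\phi s\alpha=0$ and $\gamma\beta(h)=ts=0$. So $h$ is a
completion and its cone is exact. By (P1), $(1,1,\phi)$ is an isomorphism
from $(\alpha,s,t)$ to this cone.
\end{proof}

\subsection{The horseshoe form of the octahedral axiom}

We write $Y_\bullet$ for a complex $Y_1\to Y_2\to Y_3$.

\begin{definition}\label{def:horseshoe}
A \emph{horseshoe} is a morphism $v_\bullet:Y_\bullet\to Z_\bullet$ of split
short exact sequences in $\T$ whose connecting map
$\ker v_3\to\coker v_1$ in $\E$ is zero. It \emph{closes} if there are
morphisms of distinguished triangles $T_1\to T_2\to T_3$ which are split
short exact at each vertex and whose first maps form $v_\bullet$.
\end{definition}

By the snake lemma, the kernel and the cokernel of a horseshoe are short
exact sequences. By $\TR2$, we may replace ``first maps'' by ``second maps''
in the definition of closing.

\begin{theorem}\label{thm:absolute}
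Conditions \textup{(i)--(iv)} of Theorem~A are equivalent.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). We prove three further implications, using
Lemma~\ref{lem:local} to pass between $o(q)=0$ and good completions.

\smallskip\noindent\emph{Step 1: \textup{(i)} implies \textup{(iv)}.}
After choosing splittings, the middle map of a horseshoe has the form
\[
 u''=\sm{u&0\\m&u'}:X\oplus X'\longrightarrow Y\oplus Y',
\]
where $u'$ and $u$ are its outer maps. Choose distinguished triangles
$(u',v',w')$, $(u'',v'',w'')$ and $(u,v,w)$, with third objects $Z',Z'',Z$.
The connecting map is induced by $m$. Since $\ker u=\im\Sigma^{-1}w$ and
$\im u'=\ker v'$, its vanishing says that $\Sigma(v'm)w=0$.

Factor $u''=gf$ with $f=\sm{1&0\\0&u'}$ and
$g=\sm{u&0\\0&1}\sm{1&0\\m&1}$. By (P2), the triangles
\[
 \bigl(f,\ \sm{0&v'},\ \sm{0\\w'}\bigr),\qquad
 \bigl(g,\ \sm{v&0},\ \sm{w\\-\Sigma(m)w}\bigr)
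\]
are distinguished. Apply $\TR4$ to these and to $(u'',v'',w'')$. We obtain a
distinguished triangle $Z'\xto{h}Z''\xto{k}Z\to\Sigma Z'$ whose last map is
$-\Sigma(v'm)w=0$. Hence $0\to Z'\to Z''\to Z\to0$ is split exact. Restrict
the first equation of \eqref{eq:TR4} to $Y'$, and project the last one to
$\Sigma X$. The four equations then read
\[
 hv'=v''\sm{0\\1},\qquad w''h=\sm{0\\w'},\qquad
 kv''=\sm{v&0},\qquad wk=\sm{1&0}w''.
\]
So $h$ and $k$ extend the inclusions and the projections to morphisms of
triangles, and the horseshoe closes.

\smallskip\noindent\emph{Step 2: \textup{(iv)} implies \textup{(ii)}.}
For an initial square $q$, the matrix $\alpha$ defines a horseshoe with outer
maps $u'$ and $-v$, because $g$ sends $\ker v=\im u$ into $\im u'$. Close it.
By (P1), we may take the outer triangles to be $(u',v',w')$ and
$(-v,-w,-\Sigma u)$. Once the sequence of third objects is split, the middle
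triangle is
\[
 \bigl(\alpha,\ \beta(h),\ \gamma'\bigr),\qquad
 \gamma'=\sm{-\Sigma u&0\\p&w'},
\]
for some $h$ and $p$. From $\Sigma(\alpha)\gamma'=0$ we get
$\Sigma(u')p=\Sigma(gu)=\Sigma(u'f)$. Thus $\Sigma f-p=w'r$ for some
$r:\Sigma X\to Z'$. For $R=\sm{1&0\\r&1}$ we have $\gamma'R=\gamma$ and
$R^{-1}\beta(h)=\beta(h+rw)$. So $h+rw$ is a good completion.

\smallskip\noindent\emph{Step 3: \textup{(iii)} implies \textup{(i)}.}
Let $(f,a,b)$, $(gf,c,d)$ and $(g,j,j')$ be distinguished. A good completion
$h$ of the composition square of $f$ and $g$ satisfies $ha=cg$ and $dh=b$.
The triangle
\begin{equation}\label{eq:cartesian}
 \bigl(\sm{-a\\g},\ \sm{h&c},\ \Sigma(f)d\bigr)
\end{equation}
is a retract of its cone, with inclusion $\bigl(\sm{1\\0},1,\sm{-d\\1}\bigr)$
and retraction $\bigl(\sm{1&f},1,\sm{0&1}\bigr)$. It is therefore
distinguished by (P3).

Repeat this for the factorization $g=\sm{0&1}\sm{-a\\g}$, using the triangles
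\eqref{eq:cartesian} and $(g,j,j')$. We obtain $k$ with $kc=j$ and
$j'k=\Sigma(f)d$, and a distinguished triangle
\[
 \bigl(\sm{-h&-c\\0&1},\ \sm{k&j},\ \sm{-\Sigma(a)j'\\0}\bigr).
\]
It has $(-h,k,-\Sigma(a)j')$ as a retract, with inclusion
$\bigl(\sm{1\\0},\sm{1\\0},1\bigr)$ and retraction
$\bigl(\sm{1&0},\sm{1&c},1\bigr)$. Hence $(h,k,\Sigma(a)j')$ is
distinguished, and all of \eqref{eq:TR4} holds.
\end{proof}

\section{Exact lifts and pushouts}\label{sec:relative}

Let $(\Sigma_0,\Delta_0)$ and $(\Sigma_1,\Delta_1)$ be pre-triangulated
structures on $\T$. They share the category $\E$ and the class of horseshoes.
Let $\theta_i:\Omega^3\to F_i$ be their inverse Heller comparisons.

\begin{definition}[{\cite[Section~4]{HL}}]
The \emph{relative comparison} is $\tau=\theta_1\theta_0^{-1}:F_0\to F_1$.
An \emph{exact lift} of $\tau$ along a short exact sequence $M_\bullet$ is a
morphism of complexes $t_\bullet:F_0M_\bullet\to F_1M_\bullet$ with
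$\underline{t_j}=\tau_{M_j}$ for $j=1,2,3$.
\end{definition}

\begin{lemma}\label{lem:tau}
Let $T\in\Delta_0$ and $T'\in\Delta_1$ have the same second map $v:Y\to Z$,
with kernel $K$ and cokernel $M$. A map $t:F_0M\to F_1M$ represents $\tau_M$
if and only if $t_*\eta(T)=\eta(T')$ in $\Ext^1(K,F_1M)$.
\end{lemma}

\begin{proof}
The map $t$ represents $\tau_M$ exactly when $t_*\theta_{0,M}=\theta_{1,M}$
in $\Ext^3(M,F_1M)$. Since $Y$ and $Z$ are projective, splicing with
$0\to K\to Y\to Z\to M\to0$ is a natural isomorphism
$\Ext^1(K,-)\to\Ext^3(M,-)$. It sends $\eta(T)$ to $\theta_{0,M}$ and
$\eta(T')$ to $\theta_{1,M}$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $v_\bullet$ be a horseshoe that closes for $\Delta_0$. It closes for
$\Delta_1$ if and only if $\tau$ has an exact lift along $\coker v_\bullet$.
\end{proposition}

\begin{proof}
Put $K_\bullet=\ker v_\bullet$ and $M_\bullet=\coker v_\bullet$. Close
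$v_\bullet$ for $\Delta_0$ by triangles $T_j$ with second maps $v_j$. By
(P4), the extensions $\eta(T_j)$ form the top row of the following diagram of
complexes, in which $X_\bullet$ is a split short exact sequence in $\T$:
\[
\begin{tikzcd}
0\arrow[r]&F_0M_\bullet\arrow[r]\arrow[d,"t_\bullet"']&
X_\bullet\arrow[r]\arrow[d]&K_\bullet\arrow[r]\arrow[d,equal]&0\\
0\arrow[r]&F_1M_\bullet\arrow[r]&W_\bullet\arrow[r]&K_\bullet\arrow[r]&0.
\end{tikzcd}
\]

Suppose that $v_\bullet$ closes for $\Delta_1$. This gives the bottom row in
the same way. The complex $X_\bullet$ is a sum of two complexes of the form
$P\xto{1}P$ with $P$ projective, so it is projective among complexes. Hence
$X_\bullet\to K_\bullet$ lifts to $W_\bullet$. The induced map $t_\bullet$ on
kernels is an exact lift by Lemma~\ref{lem:tau}.

Suppose instead that an exact lift $t_\bullet$ is given, and define the
bottom row by pushout. Then $W_\bullet$ is short exact, since
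$F_1M_\bullet$ and $K_\bullet$ are. Choose $T'_j\in\Delta_1$ with second map
$v_j$. By Lemma~\ref{lem:tau}, the $j$th component of the bottom row is
equivalent to $\eta(T'_j)$, so we may assume that it equals $\eta(T'_j)$.
Now $W_\bullet$ lies in $\T$, and it splits because $W_3$ is projective. By
(P4), its differentials are the first components of morphisms
$T'_1\to T'_2\to T'_3$ that close $v_\bullet$ for $\Delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thm:absolute}, all horseshoes close for $\Delta_0$, and
$\Delta_1$ satisfies $\TR4$ exactly when they all close for $\Delta_1$. By
Proposition~\ref{prop:transfer}, the latter means that $\tau$ has an exact
lift along the cokernel of every horseshoe. Finally, every short exact
sequence in $\E$ is such a cokernel: apply the usual horseshoe lemma
\cite[Lemma~2.2.8]{Wei} to presentations of its end terms by objects of $\T$.
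\end{proof}

\section{The exotic category of type
\texorpdfstring{$\mathbb L_2$}{L2}}\label{sec:L2}

\subsection{The construction of D\'iaz Cabrera--Muro}

Let $\kk$ be algebraically closed. The self-injective algebra
$\Lambda=P(\mathbb L_2)$ has vertices $1,2$, a loop $b$ at $1$, arrows
$a_1:1\to2$ and $a_2:2\to1$, and relations $a_1a_2=b^2$ and $a_2a_1=0$. Paths
are read from left to right, and modules are finite-dimensional right
modules. The relations give $b^4=b^2a_1=a_2b^2=0$. The Freyd category of
$\operatorname{proj}\Lambda$ is $\operatorname{mod}\Lambda$.

Let $\varphi$ be the automorphism that sends $b$ to $b+b^3$ and fixes the
other generators. Write $M_\varphi$ for the module $M$ twisted by $\varphi$.
We recall the construction in \cite[Theorem~2.6, Proposition~3.4 and
Corollary~3.8]{DMa}. A module $N$ without projective summands satisfies
$Nb^3=0$, so $N_\varphi=N$. The identity maps of these modules define a
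stable natural isomorphism $\zeta_M:M\to M_\varphi$. Starting with the
algebraic triangulation $\Delta_0$, one obtains a pre-triangulation
$\Delta_1$ with
\[
 F_1M=(F_0M)_\varphi,\qquad \tau_M=\zeta_{F_0M}.
\]
It is neither algebraic nor topological \cite[Corollary~4.2]{DMa}. Since
$F_0$ is exact, Theorem~B reduces Theorem~C to finding an exact lift of
$\zeta$ along each short exact sequence.

\subsection{Exact lifts}

The next lemma, and the two-step flag used after it, condense a computation
from \cite[Section~5]{HL}. The saving is that a single formula,
\eqref{eq:lift}, then gives the whole lift.

\begin{lemma}\label{lem:rank-one}
Let $C$ be a module with $Cb^3=0$, and let $y\in Ce_1$. Let $f:C\to\kk$ be a
linear functional that vanishes on $C\rad\Lambda$ and on $\{c\mid cb=0\}$.
Assume that $yba_1=0$, or that $f$ vanishes on $\{c\mid cba_1=0\}$. Then
$c\mapsto f(c)yb^2$ is a homomorphism that factors through $e_1\Lambda$.
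\end{lemma}

\begin{proof}
There is a functional $\ell$ on $C$ with $\ell(cb)=f(c)$ and $\ell(Ce_2)=0$.
In the second case, write $f(c)=m(cba_1)$ for a functional $m$ and take
$\ell(c)=m(ca_1)$, so that also $\ell(Ca_2)=0$. Define $h:C\to e_1\Lambda$ by
\[
 h(c)=\ell(c)\,b^3+f(c)\,b^2+\ell(ca_2)\,ba_1 .
\]
This map commutes with $e_1$ and $e_2$. Using
$\ell(ca_1a_2)=f(cb)=0$, we find
\[
 h(cb)=f(c)b^3=h(c)b,\qquad h(ca_1)=0=h(c)a_1,
\]
\[
 h(ca_2)=\ell(ca_2)b^3=h(c)a_2.
\]
So $h$ is a homomorphism. In both cases $y\,h(c)=f(c)yb^2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $0\to A\to B\xto{s}C\to0$ be exact. Projective summands of $A$ or $C$
split off from the sequence, and on those summands the zero maps are an exact
lift. We may thus assume that $A$ and $C$ have no projective summands.

The submodule $B^\circ=\{x\in B\mid xb^3=0\}$ contains $A$, $Be_2$ and
$B\rad\Lambda$. Put $C^\circ=s(B^\circ)$, so that $B/B^\circ\cong C/C^\circ$.
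Consider the subspaces
\[
 \{y\in Ce_1\mid yb=0\}\ \subseteq\ \{y\in Ce_1\mid yba_1=0\}\ \subseteq\ Ce_1 .
\]
Choose $y_1,\dots,y_n\in Ce_1$ giving a basis of $C/C^\circ$, taking as many
as possible from the first subspace, then from the second, and then from the
third. Let $f_i:C\to C/C^\circ\to\kk$ be the coordinate functionals. If $y_i$
is chosen at the first stage, then $y_ib^2=0$. If it is chosen at the second
or third stage, then $f_i$ vanishes on the preceding subspace and on
$C^\circ\supseteq Ce_2+C\rad\Lambda$, so Lemma~\ref{lem:rank-one} applies.
Hence $d(c)=\sum_if_i(c)y_ib^2$ factors through a projective module.

Lift each $y_i$ to $x_i\in Be_1$, and define
\begin{equation}\label{eq:lift}
 t:B\to B_\varphi,\qquad t(x)=x-\sum_if_i(sx)\,x_ib^2 .
\end{equation}
This map commutes with $e_1$ and $e_2$. It is the identity on $B^\circ$,
where the two module structures agree. The $x_i$ span a complement of
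$B^\circ$, and
\[
 (x_i-x_ib^2)(b+b^3)=x_ib,\qquad (x_i-x_ib^2)a_j=x_ia_j\quad(j=1,2).
\]
So $t$ is a homomorphism. It restricts to $1_A$ and induces $1_C-d$ on $C$,
and these maps represent $\zeta_A$ and $\zeta_C$. Finally, write
$B=N\oplus P$, with $P$ projective and $N$ without projective summands. The
map $t$ is the identity on $N\subseteq B^\circ$, and $N\to B$ is a stable
isomorphism. Naturality of $\zeta$ gives $\underline t=\zeta_B$. Thus
$(1_A,t,1_C-d)$ is an exact lift.
\end{proof}

\section{Separable descent}\label{sec:descent}

An additive functor $G:\D\to\C$ is \emph{separable} if there are additive
maps $H:\C(GX,GY)\to\D(X,Y)$ with $H(Ga)=a$ and
$H(G(v)\,p\,G(u))=v\,H(p)\,u$ whenever these expressions are defined; see
\cite[Definition~3.7]{Bal}. The following is the argument of
\cite[Section~6]{HL}, applied directly to the equations \eqref{eq:linear}.

\begin{proof}[Proof of Theorem D]
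Let $G:\D\to\C$ be exact and separable, with $\C$ triangulated. Let $q$ be an
initial square in $\D$, with auxiliary triangle $(\alpha,s,t)$. Write
$\beta(h)=\beta(0)+\iota h\pi$, where $\iota:Z'\to C$ is the inclusion and
$\pi:B\to Z$ is the projection. By Theorem~A, the equations
\eqref{eq:linear} for the square $Gq$ have a solution. After identifying
$G\Sigma$ with $\Sigma G$ by the given natural isomorphism, this is a pair
$\psi:GE\to GC$, $k:GZ\to GZ'$ with
\[
 \psi\,G(s)=G(\beta(0))+G(\iota)\,k\,G(\pi),\qquad G(\gamma)\,\psi=G(t).
\]
Applying $H$ shows that $\phi=H(\psi)$ and $h=H(k)$ solve \eqref{eq:linear}
for $q$. Hence $o(q)=0$, and $\D$ satisfies $\TR4$ by Theorem~A.
\end{proof}

\end{document}
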